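\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{summary}[theorem]{Summary}

\newcommand{\rca}{\mathbf{RCA}_0}
\newcommand{\aca}{\mathbf{ACA}_0}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\hth}{\operatorname{ht}}
\newcommand{\dil}{\operatorname{Dil}}
\newcommand{\der}{\operatorname{Der}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\Rf}{\operatorname{Ref}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\rfn}{\operatorname{RFN}}
\newcommand{\rs}{\mathord{\restriction}}
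\newcommand{\hT}{\widehat T}

\title[Higher derivatives of normal functions]{Higher derivatives of normal functions\\ in reverse mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freund and Rathjen have shown that derivatives of normal dilators preserve well-foundedness if, and only if, $\Sigma^1_1$-dependent choice holds. We extend their theorem from the first derivative to all levels of the Veblen and Bachmann hierarchies. For each well-order $\alpha$, the corresponding statement about $(1+\alpha)$-th derivatives is equivalent over $\rca$ to $\Sigma^1_1$-dependent choice of length $\omega^{1+\alpha}$. For each prae-dilator $D$, the statement about derivatives of order $\Omega^D$ is equivalent to $\Pi^1_2$-reflection for $\omega$-models, iterated along $D$. Both results follow from a pointwise theorem. It determines the strength of an arbitrary higher derivative of a single normal dilator, provided that the latter grows at least like ordinal exponentiation.
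\end{abstract}

\maketitle

\section{Introduction}

The derivative $f'$ of a normal function $f$ on the ordinals enumerates the fixed points of~$f$. Veblen iterated this construction: one puts $f^{(0)}=f$ and lets $f^{(\alpha)}$ enumerate the common fixed points of the functions $f^{(\beta)}$ with $\beta<\alpha$. The hierarchy can be continued by diagonalization. At the next level, usually denoted by~$\Omega$, one enumerates the ordinals $\eta>0$ that are fixed by $f^{(\beta)}$ for all $\beta<\eta$. Levels such as $\Omega^2$, $\Omega^\omega$ and $\Omega^\Omega$ lead through Veblen's functions of many variables into Bachmann's hierarchy. A level of this kind is a uniform expression in~$\Omega$, so that it can be given by a dilator~$D$ in the sense of Girard.

Freund and Rathjen~\cite{FR} have analysed the first step in reverse mathematics. They represent $f$ by a normal dilator $T$ and construct a term system $\partial T$ for~$f'$. According to their main theorem, $\partial T$ is a dilator for all normal dilators $T$ precisely if $\Pi^1_1$-bar induction holds. Freund~\cite{F-note} has lowered the base theory from $\aca$ to~$\rca$. By Simpson~\cite{S-BI}, one can replace $\Pi^1_1$-bar induction by $\Sigma^1_1$-dependent choice or by $\Pi^1_2$-reflection for $\omega$-models.

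In this paper we determine the strength of all further steps. Given a prae-dilator~$D$, we define a term system $\partial_DT$ for the derivative of order $1+D$. Let $\der(D)$ assert that $\partial_DT$ is a dilator for every normal dilator~$T$. Our first result says that the following are equivalent over $\rca$, for each well-order~$\alpha$ (Theorem~\ref{thm:veblen}):
\begin{enumerate}[label=(\arabic*)]
\item The principle $\der(\alpha)$ holds.
\item Every normal dilator $T$ admits a family of normal dilators $S^\beta$ for $\beta\leq\alpha$, where $S^\beta$ is an upper derivative of $T$ and of each $S^\gamma$ with $\gamma<\beta$.
\item We have $\Sigma^1_1$-dependent choice along $\omega^{1+\alpha}$.
\end{enumerate}
For $\alpha=0$ one recovers the result of~\cite{FR,F-note}. By quantifying over $\alpha$, we see that the Veblen hierarchy over arbitrary normal dilators has exactly the strength of R\"uede's transfinite dependent choice~\cite{Ruede}.

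The second result goes beyond the Veblen hierarchy. For every prae-dilator~$D$, the following are equivalent (Theorem~\ref{thm:bachmann}):
\begin{enumerate}[label=(\arabic*),start=4]
\item The principle $\der(\Omega^D)$ holds.
\item We have $\Pi^1_2$-reflection for $\omega$-models, iterated along $D$.
\end{enumerate}
Here $D=0$ gives ordinary $\Pi^1_2$-reflection, and each further factor $\Omega$ adds one layer of reflection. As $D$ ranges over all dilators, these principles exhaust $\Pi^1_1$-comprehension.

Both equivalences rest on a theorem without any quantifier over dilators. Write $\hT$ for the normal prae-dilator $X\mapsto\omega^{T(X)}$. We show that the following are equivalent over $\aca$, for each prae-dilator $D$ and each normal prae-dilator $T$ (Theorem~\ref{thm:pointwise}):
\begin{enumerate}[label=(\arabic*),start=6]
\item The prae-dilator $\partial_D\hT$ is a dilator.
\item Every set lies in an $\omega$-model of ``$T$ is a dilator'', and this reflection principle can be iterated along $D$.
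\end{enumerate}
One can write $T$ for $\hT$ when $T$ dominates ordinal exponentiation. Without some condition on growth the equivalence fails (see Corollary~\ref{cor:arai} and the remark after it).

The paper is organized as follows. Section~\ref{sect:derivatives} introduces $\partial_DT$ and shows that it represents the intended function. Section~\ref{sect:towers} constructs $\omega$-models from transfinite iterations of dilators. This construction is the main tool, and it uses no cut elimination. The equivalence between (6) and (7) is proved in Section~\ref{sect:pointwise}. In Sections~\ref{sect:veblen} and~\ref{sect:bachmann} we derive the other two results.

Let us compare these results with earlier work. Arai~\cite{Arai} has related a single derivative to the existence of $\omega$-models, for normal functions given by term systems with certain additional properties. The introduction of~\cite{FR} reports technical obstacles to a version of his theorem that is uniform in a dilator. The case $D=0$ of our pointwise theorem provides such a version. When $T$ is the identity and $D$ is a well-order, statement~(6) concerns the classical Veblen functions. These have been analysed by Marcone and Montalb\'an~\cite{MM}, and in terms of iterated $\omega$-model reflection by Pakhomov and Walsh~\cite{PW}. The case of the $\Gamma$-function is due to Rathjen~\cite{Rathjen}. From~\cite{PW} we adopt the definition of iterated reflection by a fixed point, as well as the use of L\"ob's theorem in place of transfinite induction, which goes back to Schmerl. Our term systems are instances of the Bachmann-Howard orders of Freund~\cite{F-comp}. His characterization of $\Pi^1_1$-comprehension treats all dilators at once, whereas we determine the strength of individual levels.

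On the side of reflection, R\"uede~\cite{Ruede} has proved that transfinite dependent choice amounts to $\Pi^1_2$-reflection on $\omega$-models of $\Sigma^1_1$-dependent choice. Suzuki~\cite{Suzuki} has recently characterized it by transfinitely iterated reflection, and the passage between chains of models and choice sequences in Section~\ref{sect:veblen} resembles his arguments. Theorem~\ref{thm:reduction} is related to the reduction properties of Pakhomov and Walsh~\cite{PW} and of Pakhomov and Lazar~\cite{PL}, which are conservation results. The latter authors also obtain notations for the Bachmann-Howard ordinal from reflection principles.

\section{Higher derivatives in second order arithmetic}\label{sect:derivatives}

We use prae-dilators as defined in~\cite[Section~2]{FR}, but we write $E(X)$ for the value of a prae-dilator $E$ on a linear order~$X$. Each $e\in E(X)$ has a finite support $\supp e\subseteq X$. For a suborder $X_0\subseteq X$, we identify $E(X_0)$ with the set of elements of $E(X)$ that have support in~$X_0$. The statement $\dil(E)$ says that $E$ is a dilator, i.\,e.~that $E(X)$ is well-founded for every well-order~$X$. Natural embeddings $E\Rightarrow F$ preserve supports~\cite[Lemma~2.19]{FR}.

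Put $X\rs x=\{y\in X\,|\,y<x\}$. For a set $a\subseteq X$ we write $a<x$ if $a\subseteq X\rs x$. A normal prae-dilator $T$ comes with natural embeddings $\mu^T:X\to T(X)$ such that $\supp\mu^T(x)=\{x\}$ and
\[
t<\mu^T(x)\quad\Leftrightarrow\quad\supp t<x.
\]
This has the following consequence:
\begin{equation}\label{eq:normal}
\text{if $t\leq t'$, then each element of $\supp t$ is $\leq$ some element of $\supp t'$.}
\end{equation}
Indeed, $\supp t'<x\in\supp t$ would give $t'<\mu^T(x)\leq t$. An upper derivative of $T$ is a normal prae-dilator $S$ with a natural embedding $T\circ S\Rightarrow S$ that sends $\mu^T(\mu^S(x))$ to $\mu^S(x)$.

Linear orders are viewed as constant prae-dilators, and $\Omega$ is the identity. Sums and products are formed pointwise. In $E\times F$ the first coordinate is the more significant one. For a linear order~$Y$, the prae-dilator $E(Y+\cdot)$ sends $X$ to $E(Y+X)$, where elements of $Y$ do not count towards supports. Given $e\in E(Y)$, we obtain a prae-dilator by setting
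\[
E_{Y,e}(X)=\{e'\in E(Y+X)\,|\,e'<e\}.
\]
We call it a \emph{predecessor} of $E$ if $Y$ is well-founded. The predecessors of a constant prae-dilator are its initial segments $\alpha\rs\beta$, which we also denote by~$\beta$.

The order $\omega^X$ consists of the formal Cantor normal forms with exponents in~$X$. Over $\rca$, the statement $\dil(\omega^\Omega)$ is equivalent to arithmetical comprehension, by results of Girard and Hirst~\cite{Hirst}. For normal $T$, the prae-dilator $\hT(X)=\omega^{T(X)}$ is normal via $x\mapsto\omega^{\mu^T(x)}$. Both $T$ and $\omega^\Omega$ embed naturally into it.

We will need the \emph{$\Pi^1_2$-completeness} of dilators, which is due to Girard and Normann (see~\cite{F-zoo}). For each $\Pi^1_2$-formula $\varphi$ there is a prae-dilator~$H$, computable in the parameters of~$\varphi$, such that $\aca$ proves $\varphi\leftrightarrow\dil(H)$. We may assume that $H$ is normal, by passing to $X\mapsto\Sigma_{x\in X}(1+H(X\rs x))$ as in~\cite[Section~3]{FR}.

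\begin{definition}[$\rca$]
An \emph{$E$-collapse} on a linear order $C$ is a function $\vartheta:E(C)\to C$ with the following properties:
\begin{enumerate}[label=(C\arabic*)]
\item If $e<e'$ and $\supp e<\vartheta e'$, then $\vartheta e<\vartheta e'$.
\item We have $\supp e<\vartheta e$.
\end{enumerate}
\end{definition}

Freund~\cite{F-comp} constructs, in $\rca$ and uniformly computably in~$E$, a linear order $\vartheta(E)$ with a bijective $E$-collapse~$\vartheta$. Its elements are finite terms $\vartheta e$, and the immediate subterms of $\vartheta e$ are the elements of $\supp e$. We write $\hth(c)$ for the height of a term~$c$. Freund also proves that $\Pi^1_1$-comprehension is equivalent, over~$\rca$, to the well-foundedness of $\vartheta(E)$ for all dilators~$E$. The following is a slight extension of his result that $\vartheta(E)$ is minimal.

\begin{lemma}[$\rca$]\label{lem:embed}
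Let $Y$ be an initial segment of $\vartheta(E)$, and let $F$ be a sub-prae-dilator of $E(Y+\cdot)$. Assume that each element of $C'\subseteq\vartheta(E)\setminus Y$ has the form $\vartheta e$ with $e\in F(C')\subseteq E(Y\cup C')$. From any $F$-collapse $\vartheta^*$ on an order $C^*$ we can uniformly compute an embedding $h:C'\to C^*$.
\end{lemma}
\begin{proof}
Put $h(\vartheta e)=\vartheta^*(F(h)(e))$ by recursion over terms. This makes sense once $h$ is known to be an embedding on $\supp e\setminus Y$. By induction on $3^{\hth(c)}+3^{\hth(d)}$ we show that $h(c)$ and $h(d)$ are defined and that $c<d$ entails $h(c)<h(d)$. Write $c=\vartheta e$ and $d=\vartheta e'$. Inductively, $h$ is an embedding on $(\supp e\cup\supp e')\setminus Y$.

If $e<e'$, then $F(h)(e)<F(h)(e')$. From $\supp e<c<d$ we inductively get $\supp F(h)(e)<h(d)$, so that (C1) applies. If $e'<e$, then (C1) shows $c\leq d'$ for some $d'\in\supp e'$, which must lie outside~$Y$. The induction hypothesis and (C2) yield $h(c)\leq h(d')<h(d)$.
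\end{proof}

In particular, $\vartheta(E)$ embeds into every order with an $E$-collapse. A natural embedding $\eta:E\Rightarrow F$ yields the $E$-collapse $\vartheta\circ\eta$ on $\vartheta(F)$. The resulting embedding $\vartheta(E)\to\vartheta(F)$ simply applies $\eta$ at each node of a term. It follows that
\[
X\mapsto\vartheta(E+X)\qquad\text{and}\qquad X\mapsto\vartheta(E(X+\cdot))
\]
are prae-dilators. In both cases the support of a term consists of the elements of $X$ that occur in it.

\begin{definition}[$\rca$]
For a prae-dilator $D$ and a normal prae-dilator $T$ we put
\[
\partial_DT(X)=\vartheta\big((1+D)\times T+X\big).
\]
The element of the summand $1$ is denoted by~$0$. The terms have the forms $\vartheta(\sigma,t)$ and $\mu_x:=\vartheta x$ for $x\in X$.
\end{definition}

Natural embeddings $D\Rightarrow D'$ and $T\Rightarrow T'$ induce one of $\partial_DT$ into $\partial_{D'}T'$.

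\begin{lemma}[$\rca$]\label{lem:basic}
\begin{enumerate}[label=(\alph*)]
\item We have $\vartheta(\sigma,t)<\mu_x$ if, and only if, $\supp(\sigma,t)<\mu_x$. The map $x\mapsto\mu_x$ makes $\partial_DT$ a normal prae-dilator.
\item For each $\sigma$, the map $t\mapsto\vartheta(\sigma,t)$ is an embedding.
\item The derivative $\partial T$ of~\cite{FR} embeds naturally into $\partial_DT$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equivalence in (a) holds by (C1) and (C2), and (C1) shows that $x\mapsto\mu_x$ is increasing. By induction over terms, $c<\mu_x$ holds precisely if all elements of $X$ in $c$ lie below~$x$. Part~(b) follows from \eqref{eq:normal}, (C1) and~(C2). For (c), replace the constructor $\xi$ of $\partial T$ by $\vartheta(0,\cdot)$. By (a) and (b), the resulting terms are compared by the clauses that define the order on $\partial T$ in \cite[Section~4]{FR}.
\end{proof}

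The next result explains the name ``higher derivative''. It is proved in set theory and will not be used later. Assume that $D$ and $T$ are dilators, and let $f$ be the normal function $\eta\mapsto\otp(T(\eta))$. We define classes $\Cr(\sigma)$ of critical ordinals for $\sigma\in(1+D)(\mathrm{Ord})\cup\{\infty\}$, where $\infty$ is a new maximum with empty support. The class $\Cr(0)$ contains all ordinals. For $\sigma>0$, we have $\eta\in\Cr(\sigma)$ if
\begin{gather*}
\supp\sigma<\eta=f(\eta),\quad\text{and}\\
\otp(\Cr(\tau)\cap\eta)=\eta\quad\text{for all $\tau<\sigma$ with $\supp\tau<\eta$.}
\end{gather*}
If $D$ is an ordinal $\alpha$, then $\Cr(\infty)$ is the range of $f^{(1+\alpha)}$. For $D=\Omega$ and $f(\eta)=\omega^\eta$ one gets the range of the $\Gamma$-function.

\begin{proposition}
Assume that all fixed points of $f$ are infinite and closed under addition (as is the case for any dilator of the form $\hT$). For countable $\xi$, the order type of $\partial_DT(\xi)$ is the $\xi$-th element of $\Cr(\infty)$.
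\end{proposition}
\begin{proof}
By Freund's theorem we may identify $C=\partial_DT(\xi+1)$ with an ordinal. Put $\ell(\vartheta(\sigma,t))=\sigma$ and $\ell(\mu_x)=\infty$. By induction on $\sigma\in(1+D)(C)\cup\{\infty\}$ we show
\[
c\in\Cr(\sigma)\quad\Leftrightarrow\quad\ell(c)\geq\sigma\qquad\text{for all $c\in C$ with $\supp\sigma<c$.}
\]
The case $\sigma=\infty$ yields the proposition, since $C\rs\mu_\xi=\partial_DT(\xi)$. For $\sigma=0$ there is nothing to prove. Assume $\ell(c)\geq\sigma>0$, and consider $\tau<\sigma$ with $\supp\tau<c$. By (C1) and the induction hypothesis, $\vartheta(\tau,\cdot)$ embeds $T(c)$ into $\Cr(\tau)\cap c$. As $c\leq f(c)$, we get $c\in\Cr(\sigma)$.

Now let $c=\vartheta(\tau,t)$ with $\tau<\sigma$. We may assume $f(c)=c$. Then the least strict upper bound $\delta$ of $\supp(\tau,t)$ lies below~$c$. Any $d\in\Cr(\tau)$ with $\delta\leq d<c$ has $\ell(d)\geq\tau$. By (C1) it must have the form $\vartheta(\tau,u)$ with $u\in T(c)\rs t$. Hence the order type of $\Cr(\tau)\cap c$ is at most $\delta+\otp(T(c)\rs t)<c$, so that $c\notin\Cr(\sigma)$.
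\end{proof}

The passage from $T$ to $\hT$ allows us to move a collapse above any given point:

\begin{lemma}[$\rca$]\label{lem:shift}
Let $E=(1+D)\times\hT$ and $c\in C=\partial_D\hT(X)$. Uniformly in~$c$, we can compute an $E$-collapse $\vartheta_c$ on $C$ with values above~$c$, such that
\[
\supp e\cup\{c\}<\mu_x\quad\Rightarrow\quad\vartheta_c(e)<\mu_x.
\]
\end{lemma}
\begin{proof}
Put $\vartheta_c(\sigma,u)=\vartheta(\sigma,u^c)$, where $u^c$ is the ordinal sum $\omega^{\mu^T(c)}+u$. Thus $u^c=u$ if the leading exponent of $u$ exceeds $\mu^T(c)$, and otherwise a new first summand is added. The map $u\mapsto u^c$ is an embedding with $\supp u\subseteq\supp u^c\subseteq\supp u\cup\{c\}$. Since $u^c\geq\omega^{\mu^T(c)}$, some element of $\supp u^c$ is at least~$c$. The claims now follow from (C1), (C2) and Lemma~\ref{lem:basic}(a).
\end{proof}

\section{From towers to $\omega$-models}\label{sect:towers}

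By an $\omega$-model we mean a countable coded $\omega$-model, as in~\cite{Simpson}. For a fixed formula~$\chi$, the relation $M\vDash\chi$ is arithmetical. Hence induction for this relation is available in~$\aca$, along $\mathbb N$ and along any well-order. Let $\Mod(\chi)$ assert that every set lies in an $\omega$-model of $\aca+\chi$ that contains the parameters of~$\chi$. If $\chi$ is $\Pi^1_2$, then $\Mod(\chi)$ implies~$\chi$, because a counterexample remains one in each model that contains it.

\begin{definition}[$\rca$]
Consider a countable family of prae-dilators $S_i$. A \emph{tower} over a linear order $X$ consists of a linear order $C$, an embedding $x\mapsto\mu_x$ of $X$ into~$C$, and a family of embeddings $S_i(C\rs\mu_x)\to C$ whose values lie below $\mu_y$ for all $y>x$. The tower is called well-founded if $C$ is.
\end{definition}

If $S$ is an upper derivative of each $S_i$, then $C=S(X)$ is a tower over~$X$. Indeed, $S_i(C\rs\mu_x)$ lies below $\mu^{S_i}(\mu_x)$, so that the given embedding maps it into $C\rs\mu_x$.

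\begin{summary}
To build an $\omega$-model of $\dil(S)$, we search for a sequence $Y_0,Y_1,\dots$ in which $Y_{n+1}$ answers one challenge. The challenge is a program that may compute, from the previous sets, an order $L$ and a descending sequence in $S(L)$. An answer either names a stage at which the program fails or provides a descending sequence in~$L$. Suppose that the tree of attempts at $Y_0,\dots,Y_{n+1}$ has a rank function with values in~$W$. Then the part of $L$ that is visible from an attempt at $Y_0,\dots,Y_n$ embeds into~$\omega^W$. This use of ranks to obtain an embedding goes back to Takeuti (see~\cite{Arai}). The challenge now yields descending elements of $S(\omega^W)$, while ranks in $W$ bound the waiting time for the next element. So the attempts at $Y_0,\dots,Y_n$ are ranked by $S(\omega^W)\times W$, up to top elements. If the whole search fails, a tower lets us repeat this step until we have ranked the initial segments of~$Y_0$, which is absurd.
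\end{summary}

\begin{theorem}[$\aca$]\label{thm:tower}
Consider a countable family of prae-dilators $S_i$ that includes~$\omega^\Omega$. If there is a well-founded tower over every well-order, then $\Mod(\forall_i\dil(S_i))$.
\end{theorem}
\begin{proof}
Fix a set $Z$, which we may assume to code the family.

\emph{The search tree.} Let $n\mapsto(i_n,m_n,p_n)$ enumerate all triples of an index $i$, a number $m$ and an oracle program~$p$, in such a way that $m_n\leq n$. We regard $p_n$ as an attempt to compute a linear order $L$ and a sequence $f$ in $S_{i_n}(L)$.

An \emph{$n$-row} is a tuple $u=(u_0,\dots,u_n)$ of finite sequences of numbers with a common length~$|u|$. Initial segments $u\rs l$ are formed coordinatewise. The \emph{run} on $u$ is the computation of $p_n$ for $|u|$ steps, with oracles $u_0,\dots,u_{m_n}$. We say that $u$ \emph{verifies stage}~$k$ if the following holds:
\begin{itemize}
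\item The run produces $f(0),\dots,f(k)$. Let $b_k$ be the maximum of $k$ and the numbers in the supports of these values.
\item The run decides $L$ on the numbers $\leq b_k$, and the answers form a finite linear order $L_k$ such that $f(0)>\dots>f(k)$ holds in $S_{i_n}(L_k)$.
\item We have $|u|>n+b_k$.
\end{itemize}
This is decidable relative to~$Z$. It persists when $u$ is extended or $k$ is decreased. Let $k(u)$ be the least stage that $u$ does not verify.

We define sets $\mathcal T_n$ of $n$-rows that are closed under initial segments. The set $\mathcal T_0$ consists of the initial segments of the characteristic function of~$Z$. For $u\in\mathcal T_n$ and $|y|=|u|$ we have $(u,y)\in\mathcal T_{n+1}$, unless one of the following applies:
\begin{enumerate}[label=(\roman*)]
\item We have $y(0)=k+1$, and $u$ verifies stage $k$.
\item We have $y(0)=0$, and the run on $u$ denies $y(j+1)<_Ly(j)$ for some $j>n$.
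\end{enumerate}
Let $\mathcal S$ be the tree whose $n$-th level consists of the rows in $\mathcal T_n$ of length~$n$. The parent of a node $(u,y)$ on level $n+1$ is $u\rs n$.

\emph{A branch yields a model.} A branch of $\mathcal S$ determines functions $Y_n$ such that all initial segments of $(Y_0,\dots,Y_n)$ lie in~$\mathcal T_n$. Let $M$ consist of the sets that are computable from finitely many~$Y_n$. It is an $\omega$-model of $\rca$ that contains~$Z$. Assume that $M$ contains a linear order $L$ and a descending sequence $f$ in $S_i(L)$. Pick $n$ with $i_n=i$ such that $p_n$ computes $L$ and $f$ from $Y_0,\dots,Y_{m_n}$. Every stage is eventually verified, so that (i) forces $Y_{n+1}(0)=0$. By (ii), a tail of $Y_{n+1}$ descends in~$L$. Thus $M$ satisfies $\dil(S_i)$ for all~$i$. The case of $\omega^\Omega$ yields $M\vDash\aca$.

It remains to refute the assumption that $\mathcal S$ has no branch. Under this assumption, the Kleene-Brouwer order on $\mathcal S$ is a well-order~$X$, in which children precede their parents. Take a well-founded tower $C$ over $X\times7$, and put $W_s=C\rs\mu_{(s,0)}$.

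\emph{Room in the tower.} For each node $s$ on level $n$ we uniformly obtain an embedding
\[
g_s:\big(S_{i_n}(\omega^{W_s})+1\big)\times(W_s+1)\to C\rs\mu_{(s,6)}.
\]
To see this, write $V_j=C\rs\mu_{(s,j)}$. The orders $S_i(V_j)$ and $V_j+1$ embed into $V_{j+1}$. Hence $\omega^{W_s}$ embeds into $V_1$, and both factors above embed into~$V_3$. For any order $V$ there are obvious embeddings $V+V\to\omega^{V+1}$ and $V\times V\to\omega^{V+V}$. So $V_3+V_3$ embeds into $V_5$, and $V_3\times V_3$ embeds into~$V_6$.

\emph{The ranks.} For $u\in\mathcal T_n$ with $|u|\geq n$ and $s=u\rs n$, we will define
\[
r_n(u)=g_s(q(u),w(u))
\]
in such a way that
\begin{equation}\label{eq:rank}
r_n(u)<r_n(u\rs l)\qquad\text{whenever $n\leq l<|u|$.}
\end{equation}
We use recursion on the number $|u|-n$, simultaneously for all~$n$, and verify \eqref{eq:rank} by induction on the same number. Each value is computed from finitely many earlier ones, so that this is justified in~$\aca$. Observe that $r_{n+1}(v,y)\in W_s$ holds whenever $v$ properly extends~$s$. The reason is that $(v,y)\rs(n+1)$ is a child of~$s$.

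If $|u|=n$, let $q(u)$ and $w(u)$ be the top elements. Now assume $|u|>n$. Put
\[
w(u)=r_{n+1}(u,\langle k(u)+1,0,\dots,0\rangle)\in W_s.
\]
The argument lies in $\mathcal T_{n+1}$, since $u$ does not verify stage~$k(u)$. If $k(u)=0$, let $q(u)$ be the top element. If $k(u)=k+1$, we first construct an embedding $h_u:L_k\to\omega^{W_s}$.

Given $x\in L_k$, define $x_0>_L\dots>_Lx_j=x$ as follows. Let $x_0$ be the numerically least element with $x\leq_Lx_0$. As long as $x_l\neq x$, let $x_{l+1}$ be numerically least with $x\leq_Lx_{l+1}<_Lx_l$. The $x_l$ increase numerically and are at most~$x$, so that $j\leq x\leq b_k$. For $l\leq j$, let $y_l$ consist of $n+1$ zeros followed by $x_0,\dots,x_{l-1}$. We have $|y_l|\leq|u|$, and $(u\rs|y_l|,y_l)$ lies in~$\mathcal T_{n+1}$. Let $w_l\in W_s$ be the value of $r_{n+1}$ on this row. The induction hypothesis gives $w_0>\dots>w_j$, so that we can set
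\[
h_u(x)=\omega^{w_0}\cdot x_0+\dots+\omega^{w_{j-1}}\cdot x_{j-1}+\omega^{w_j}\cdot(x_j+1).
\]
Consider $x<_Lx'$. The sequence for $x'$ never reaches~$x$. So it is either a proper initial segment of the sequence for~$x$, or there is a first position $l$ at which the two differ. In the latter case we have $x_l<x'_l$ numerically, since $x_l$ is the minimum of a larger set. As $w_l$ only depends on $x_0,\dots,x_{l-1}$, both cases yield $h_u(x)<h_u(x')$. Note also that $h_u$ extends $h_v$ for each initial segment $v$ of $u$ with $k(v)>0$. We now put
\[
q(u)=S_{i_n}(h_u)(f(k))\in S_{i_n}(\omega^{W_s}).
\]

To verify \eqref{eq:rank}, write $v=u\rs l$. If $l=n$, then $q(u)\leq q(v)$ and $w(u)<w(v)$. Assume $l>n$. If $k(u)=k(v)$, we have $q(u)=q(v)$, and $w(u)<w(v)$ holds by the induction hypothesis. If $k(u)>k(v)$, we have $q(u)<q(v)$, because $q(v)$ is the top element or else $h_u$ extends $h_v$ and $f$ descends. In each case \eqref{eq:rank} follows.

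By \eqref{eq:rank} for $n=0$, the values of $r_0$ on the initial segments of $Z$ form a descending sequence in~$C$. This is the desired contradiction.
\end{proof}

\section{From higher derivatives to iterated reflection and back}\label{sect:pointwise}

In this section we prove the pointwise theorem. From now on, $T$ always denotes a normal prae-dilator.

\begin{definition}[$\aca$]
Let $P(D,T)$ be the statement $\dil(\partial_D\hT)$. Let $Q(D,T)$ assert that $T$ is a dilator and that $P(D',T)$ holds for all predecessors $D'$ of~$D$.
\end{definition}

Both statements are~$\Pi^1_2$. The next two propositions show that $P(D,T)$ is equivalent to $\Mod(Q(D,T))$. In their proofs we abbreviate $E=(1+D)\times\hT$.

\begin{proposition}[$\aca$]\label{prop:lower}
The statement $P(D,T)$ implies $\Mod(Q(D,T))$.
\end{proposition}
\begin{proof}
Consider the prae-dilator $S(Y)=\vartheta(E(Y+\cdot))$. The map $u\mapsto\vartheta(0,u)$ embeds $\hT(Y)$ into $S(Y)$. So the same is possible for $T(Y)$ and~$\omega^Y$.

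We first show that $\dil(S)$ implies $Q(D,T)$ in~$\aca$. We have just seen that it implies $\dil(T)$. Given well-orders $X,Y$ and $\sigma\in D(Y)$, there is a natural embedding
\[
(1+D_{Y,\sigma})\times\hT+X\;\Rightarrow\;E(Y+X+\cdot).
\]
It is the inclusion on the first summand and sends $x\in X$ to $(\sigma,\omega^{\mu^T(x)})$. Hence $\partial_{D_{Y,\sigma}}\hT(X)$ embeds into the well-order $S(Y+X)$.

By Theorem~\ref{thm:tower}, it is now enough to show that $C=\partial_D\hT(X)$ is a tower over $X$ for $S$, and hence also for~$\omega^\Omega$. Given $x\in X$, put $c=\mu_x$ and $Y=C\rs c$. Let $C^*$ consist of the terms above $c$ in which no element $y>x$ of $X$ occurs. These terms lie below $\mu_y$ for all $y>x$. The function $\vartheta_c$ from Lemma~\ref{lem:shift} maps $E(Y\cup C^*)$ into~$C^*$. Since $Y$ lies below~$C^*$, this restriction is an $E(Y+\cdot)$-collapse on~$C^*$. Lemma~\ref{lem:embed} yields an embedding of $S(Y)$ into~$C^*$, uniformly in~$x$.
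\end{proof}

\begin{proposition}[$\aca$]\label{prop:upper}
The statement $\Mod(Q(D,T))$ implies $P(D,T)$.
\end{proposition}
\begin{proof}
Assume that $X$ is a well-order and that $f$ is a descending sequence in $C=\partial_D\hT(X)$. Take an $\omega$-model $M\vDash\aca+Q(D,T)$ that contains $X$ and~$f$. The set
\[
W=\{c\in C\,|\,M\vDash\text{``$C\rs c$ is well-founded''}\}
\]
is an initial segment of~$C$. We claim that
\begin{equation}\label{eq:closed}
e\in E(C)\text{ and }\supp e\subseteq W\quad\Rightarrow\quad\vartheta e\in W.
\end{equation}
Granting this, we get $\mu_x\in W$ by induction along~$X$. Indeed, if $\mu_y\in W$ holds for all $y<x$, then \eqref{eq:closed} and an induction over terms give $C\rs\mu_x\subseteq W$. So a descending sequence in $C\rs\mu_x$ cannot lie in~$M$. Another induction over terms shows $W=C$, against $f\in M$.

To prove \eqref{eq:closed} we argue in~$M$. Write $e=(\sigma,t)$, and let $Y$ be the smallest initial segment of $C$ that contains $\supp e$. It is a well-order. We must show that
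\[
C'=(C\rs\vartheta e)\setminus Y
\]
is well-founded. By (C1) and (C2), each element of $C'$ has the form $\vartheta e'$ with $e'<e$ and $\supp e'\subseteq Y\cup C'$. In other words we have $e'\in F(C')$ for $F=E_{Y,e}$. Note that $u<t$ entails $u\in\hT(Y)$, due to~\eqref{eq:normal}. Also, $\hT(Y)$ is well-founded since $T$ is a dilator. If $\sigma=0$, then Lemma~\ref{lem:basic}(b) shows that $C'$ embeds into $\hT(Y)$, and we are done.

Now assume $\sigma\in D(Y)$. By $Q(D,T)$, the order
\[
B=\partial_{D_{Y,\sigma}}\hT\big(Y+\{\star\}+\hT(Y)\big)
\]
is well-founded. Put $c=\mu_\star$ and $C^*=\{d\in B\,|\,d>c\}$. Let $j:Y+C^*\to B$ be the embedding that sends $y\in Y$ to $\mu_y$ and fixes~$C^*$. We define $\vartheta^*:F(C^*)\to C^*$ by
\[
\vartheta^*(\tau,u)=\begin{cases}
\vartheta_c(\tau,\hT(j)(u))&\text{if $\tau<\sigma$,}\\
\mu_u&\text{if $\tau=\sigma$.}
\end{cases}
\]
In the first case $\tau$ is read as an element of $(1+D_{Y,\sigma})(C^*)$, and $\vartheta_c$ is the collapse on $B$ from Lemma~\ref{lem:shift}. The support of $(\tau,\hT(j)(u))$ then consists of the $F$-support of $(\tau,u)$ and some elements below~$c$. In the second case we have $u\in\hT(Y)$, and the $F$-support is empty. This yields (C2). Condition (C1) for two arguments of the first kind is inherited from~$\vartheta_c$. For arguments of different kinds it is the implication in Lemma~\ref{lem:shift}, and for two of the second kind it is clear. By Lemma~\ref{lem:embed} we can embed $C'$ into the well-order~$C^*$.
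\end{proof}

The following principle will replace transfinite induction for $\Pi^1_2$-formulas, as in~\cite{PW}.

\begin{lemma}\label{lem:loeb}
Let $\Lambda$ be a sentence. If $\aca$ proves $\Lambda$ from the assumption that $\Lambda$ holds in all $\omega$-models of $\aca$, then $\aca$ proves $\Lambda$.
\end{lemma}
\begin{proof}
The theory $\aca$ is finitely axiomatizable, and it provides satisfaction relations for the subformulas of any fixed sentence in any $\omega$-model. By the strong soundness theorem \cite[Theorem~II.8.10]{Simpson}, it proves that $\Lambda$ holds in all $\omega$-models of $\aca$ if $\Lambda$ is provable in~$\aca$. Now apply L\"ob's theorem.
\end{proof}

We can now make statement (7) from the introduction precise. The diagonal lemma provides a formula $\Rf(D,T)$ such that $\aca$ proves
\[
\Rf(D,T)\;\leftrightarrow\;\Mod\big(\dil(T)\land\text{``$\Rf(D',T)$ for all predecessors $D'$ of $D$''}\big).
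\]
To apply the diagonal lemma, one expresses truth in the model by a satisfaction relation for the subformulas of a given code. Note that the predecessors are formed with the well-orders of the model. The principle $\Rf(0,T)$ is just $\Mod(\dil(T))$. For a well-order~$\alpha$, the principle $\Rf(\alpha,T)$ is the usual iteration of $\omega$-model reflection.

\begin{theorem}[$\aca$]\label{thm:pointwise}
For any prae-dilator $D$ and any normal prae-dilator~$T$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item The prae-dilator $\partial_D\hT$ is a dilator.
\item We have $\Mod(Q(D,T))$.
\item We have $\Rf(D,T)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions~\ref{prop:lower} and~\ref{prop:upper} show that (i) and (ii) are equivalent. By Lemma~\ref{lem:loeb}, we may assume that (i) and (iii) are equivalent in each $\omega$-model of~$\aca$, for all $D$ and~$T$. Then (ii) is equivalent to the right side of the defining equivalence for $\Rf(D,T)$.
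\end{proof}

\begin{corollary}[$\aca$]\label{cor:arai}
Assume that there is a natural embedding $\omega^\Omega\Rightarrow T$. Then $\partial_DT$ is a dilator if, and only if, $\Rf(D,T)$ holds. Furthermore, $\partial T$ is a dilator if, and only if, every set lies in an $\omega$-model of $\aca+\dil(T)$.
\end{corollary}
\begin{proof}
We have $T\Rightarrow\hT\Rightarrow T\circ T$. For the first claim it thus suffices to embed $\partial_D(T\circ T)(X)$ into $C=\partial_DT(X)$. Consider the embedding $k=\vartheta(0,\cdot):T(C)\to C$. We show that
\[
(\sigma,t)\mapsto\vartheta(\sigma,T(k)(t)),\qquad x\mapsto\mu_x
\]
is a collapse for $(1+D)\times(T\circ T)+X$. Condition (C2) follows from $\supp u<k(u)$. If the larger argument in (C1) has the form $(0,t)$, we use Lemma~\ref{lem:basic}(b). Otherwise, its value $d$ has the property that $\supp u<d$ entails $k(u)<d$, so that (C1) is inherited from~$\vartheta$. Now Lemma~\ref{lem:embed} applies.

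One direction of the second claim follows by Lemma~\ref{lem:basic}(c). For the other, recall from \cite[Section~4]{FR} that $\partial T$ is an upper derivative of~$T$. So $\partial T(X)$ is a tower for $T$ and~$\omega^\Omega$, and we can invoke Theorem~\ref{thm:tower}.
\end{proof}

The assumption on $T$ cannot simply be omitted. For $T=\Omega$ we have $\partial T\cong\Omega$, while $\aca$ does not prove that it has an $\omega$-model.

Recall the principle $\der(D)$ from the introduction. Over $\rca$ it implies that $\partial T$ is a dilator for every normal dilator~$T$, by Lemma~\ref{lem:basic}(c). Freund~\cite{F-note} has shown that arithmetical comprehension follows as soon as every normal dilator has an upper derivative that is a dilator. Over~$\aca$, the prae-dilator $\hT$ is a dilator when $T$ is. In view of $T\Rightarrow\hT$ we obtain
\begin{equation}\label{eq:der}
\der(D)\quad\Leftrightarrow\quad\text{$P(D,T)$ holds for all normal dilators $T$.}
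\end{equation}

\section{From the Veblen hierarchy to dependent choice}\label{sect:veblen}

For a family of sets $Y_x$ indexed by a linear order~$L$, we write $Y_{<x}$ for its restriction to $L\rs x$. By \emph{$\Sigma^1_1$-dependent choice along $L$} we mean the scheme
\[
\forall_{x\in L}\forall_X\exists_Y\,\theta(x,X,Y)\rightarrow\exists_Y\forall_{x\in L}\,\theta(x,Y_{<x},Y_x),
\]
where $\theta$ is a $\Sigma^1_1$-formula that may contain parameters. R\"uede's transfinite dependent choice asserts this for all well-orders~$L$.

\begin{theorem}[$\rca$]\label{thm:veblen}
For each well-order $\alpha$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item If $T$ is a normal dilator, then so is $\partial_\alpha T$.
\item Every normal dilator $T$ admits a family of normal dilators $S^\beta$ for $\beta\leq\alpha$, where $S^\beta$ is an upper derivative of $T$ and of each $S^\gamma$ with $\gamma<\beta$.
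\item We have $\Sigma^1_1$-dependent choice along $\omega^{1+\alpha}$.
\end{enumerate}
\end{theorem}
In (2), the family and the witnessing embeddings are coded by a single set.
\begin{proof}
Statements (1) and (2) imply arithmetical comprehension by~\cite{F-note}. Since $\omega$ is an initial segment of $\omega^{1+\alpha}$, statement (3) implies $\Sigma^1_1$-choice and hence arithmetical comprehension as well. So we may work in~$\aca$.

(1)$\Rightarrow$(2). The prae-dilators $S^\beta=\partial_\beta T$ embed into $\partial_\alpha T$, so they are dilators. Put $C=S^\beta(X)$. Define $T(C)\to C$ by $\mu^T(\mu_x)\mapsto\mu_x$, and by $t\mapsto\vartheta(0,t)$ for all other~$t$. This is an embedding by Lemma~\ref{lem:basic}, since $t<\mu^T(\mu_x)$ and $\vartheta(0,t)<\mu_x$ are both equivalent to $\supp t<\mu_x$.

For $\gamma<\beta$ we define a collapse for $(1+\gamma)\times T+C$ on~$C$. It sends $(\delta,t)$ to $\vartheta(\delta,t)$. A constant $c\in C$ is sent to itself if it has the form~$\mu_x$, and to $\vartheta(\gamma,\mu^T(c))$ otherwise. The map on constants is increasing by the argument just given. The remaining instances of (C1) and (C2) are inherited from~$\vartheta$. Lemma~\ref{lem:embed} yields an embedding $S^\gamma(C)\to C$ with $\mu_{\mu_x}\mapsto\mu_x$. Both of our embeddings commute with the renaming of elements of~$X$, which means that they are natural.

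(2)$\Rightarrow$(1). Let $\Lambda$ be the following statement about all linear orders $\alpha$ and all~$T$: if normal prae-dilators $S^\beta$ for $\beta\leq\alpha$ are related to $\hT$ and to each other as in~(2), and if $S^\alpha$ is a dilator, then $P(\alpha,T)$ holds. By \eqref{eq:der} it suffices to prove~$\Lambda$, for which we use Lemma~\ref{lem:loeb}.

The order $S^\alpha(X)$ is a tower over $X$ for the family that consists of $T$, $\omega^\Omega$ and the $S^\beta$ with $\beta<\alpha$. By Theorem~\ref{thm:tower}, any set lies in an $\omega$-model $M\vDash\aca$ that contains all given data and in which these prae-dilators are dilators. From $M\vDash\Lambda$ we get $M\vDash P(\beta,T)$ for all $\beta<\alpha$, and thus $M\vDash Q(\alpha,T)$. Now Theorem~\ref{thm:pointwise} yields $P(\alpha,T)$.

(1)$\Rightarrow$(3). Fix a $\Sigma^1_1$-formula $\theta$ and a linear order~$L$. By $\Pi^1_2$-completeness, the premise of dependent choice along $L$ has the form $\dil(T)$. For a linear order~$K$, let $\ext(K)$ be the following statement: if $I\subseteq J$ are initial segments of $L$ and $J\setminus I$ embeds into~$K$, then any family $Y$ agrees on $I$ with a family $Y'$ such that $\theta(x,Y'_{<x},Y'_x)$ holds for all $x\in J\setminus I$. Note that $\dil(T)$ implies $\ext(1)$, and that $\ext(K)$ and $\ext(K')$ together imply $\ext(K+K')$. It suffices to show
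\[
P(\alpha,T)\rightarrow\ext(\omega^{1+\alpha})
\]
for all $L$, all parameters and all linear orders~$\alpha$. By Lemma~\ref{lem:loeb} we may assume that this holds in every $\omega$-model of~$\aca$.

Given $I,J,Y$ and an embedding $g:J\setminus I\to\omega^{1+\alpha}$, take a model $M\vDash\aca+Q(\alpha,T)$ that contains all data. It satisfies $\ext(1)$, as well as $\ext(\omega^{1+\beta})$ for each $\beta<\alpha$. By induction on~$k$ it satisfies $\ext(\omega^\delta\cdot k)$ for all $\delta\in1+\alpha$, and hence $\ext(\omega^{1+\alpha}\rs c)$ for every~$c$. Pick an increasing cofinal sequence $c_n$ in $\omega^{1+\alpha}$, and put
\[
J_0=I,\qquad J_{n+1}=I\cup\{x\in J\setminus I\,|\,g(x)<c_n\}.
\]
Starting with $Y^0=Y$, let $Y^{n+1}$ be the first set in $M$ that witnesses the extension of $Y^n$ from $J_n$ to $J_{n+1}$ in the sense of~$M$. This is a recursion on indices with an arithmetical step. Let $Y'$ agree with $Y^n$ on $J_n$ for each~$n$. It is as required, since $\Sigma^1_1$-formulas that hold in $M$ are true.

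(3)$\Rightarrow$(1). Consider a normal dilator $T$ and a set $Z$ that codes $T$ and~$\alpha$. Let $\theta(X,Y)$ say that $Y=Z\oplus X'\oplus V$, where $X'$ is the Turing jump and $V$ has the following property: whenever $X$ computes a linear order $L$ and a descending sequence in $T(L)$, some column of $V$ is a descending sequence in~$L$. By $\Sigma^1_1$-choice we have $\forall_X\exists_Y\theta(X,Y)$. So (3) yields a family $Y$ with $\theta(Y_{<x},Y_x)$ for all $x\in\omega^{1+\alpha}$.

For a limit $\lambda\leq\omega^{1+\alpha}$, let $M_\lambda$ consist of the sets that are computable in $Y_{<x}$ for some $x<\lambda$. This is an $\omega$-model of $\aca+\dil(T)$ that contains~$Z$. It has a code that is uniformly arithmetical in $Y_{<\lambda}$, so that $M_\kappa\in M_\lambda$ holds for limits $\kappa<\lambda$. By arithmetical induction on $\beta\leq\alpha$ we show
\[
M_\lambda\vDash Q(\beta,T)\qquad\text{for all non-zero multiples $\lambda\leq\omega^{1+\alpha}$ of $\omega^{1+\beta}$.}
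\]
Given $\gamma<\beta$, the multiples $\kappa$ of $\omega^{1+\gamma}$ are cofinal below~$\lambda$. So each set in $M_\lambda$ lies in some $M_\kappa\in M_\lambda$, which inductively satisfies $Q(\gamma,T)$. By Theorem~\ref{thm:pointwise} in $M_\lambda$ we get $M_\lambda\vDash P(\gamma,T)$, as needed. For $\beta=\alpha$ and $\lambda=\omega^{1+\alpha}$ we have found a model of $Q(\alpha,T)$ that contains~$Z$. Theorem~\ref{thm:pointwise} and \eqref{eq:der} yield~(1).
\end{proof}

\begin{corollary}[$\rca$]\label{cor:tdc}
Transfinite $\Sigma^1_1$-dependent choice holds if, and only if, $\partial_\alpha T$ is a dilator for all well-orders $\alpha$ and all normal dilators~$T$.
\end{corollary}
\begin{proof}
Both statements imply arithmetical comprehension, so that $\omega^{1+\alpha}$ is well-founded when $\alpha$ is. Since $\alpha$ embeds into $\omega^{1+\alpha}$, dependent choice along the latter yields dependent choice along the former.
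\end{proof}

\section{From the Bachmann hierarchy to iterated $\Pi^1_2$-reflection}\label{sect:bachmann}

Let $\rfn(\chi)$ assert that $\Mod(\dil(T)\land\chi)$ holds for every normal dilator~$T$. By $\Pi^1_2$-completeness this is \emph{$\Pi^1_2$-reflection on $\omega$-models of~$\chi$}: each true $\Pi^1_2$-statement with parameters holds in an $\omega$-model of $\aca+\chi$. We simply write $\rfn$ when $\chi$ is trivial. Theorem~\ref{thm:pointwise} and \eqref{eq:der} show that $\der(0)$ is equivalent to~$\rfn$.

\begin{lemma}[$\aca$]\label{lem:rules}
\begin{enumerate}[label=(\alph*)]
\item Assume $D'\Rightarrow D(Y+\cdot)$ for a well-order~$Y$. Then $Q(D,T)$ implies $Q(D',T)$, and $P(D,T)$ implies $P(D',T)$.
\item The statement $P(D,T)$ implies $Q(D,T)$, and it follows from $Q(D+1,T)$.
\item We have $\der(D)$ if, and only if, we have $\rfn$ as well as $\der(D')$ for all predecessors $D'$ of~$D$.
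\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each predecessor $D'_{Y',\sigma}$ embeds naturally into a predecessor $D_{Y+Y',\tau}$. This gives the claim about~$Q$. To deduce the one about~$P$, apply Theorem~\ref{thm:pointwise} with models that contain $Y$ and the embedding.

(b) The first claim holds by Theorem~\ref{thm:pointwise}, as $Q(D,T)$ is~$\Pi^1_2$. The second holds since $D$ is a predecessor of $D+1$.

(c) From left to right we use (a), (b) and~\eqref{eq:der}. Conversely, the right side yields $Q(D,T)$ for any normal dilator~$T$. By $\rfn$ we get $\Mod(Q(D,T))$ and thus $P(D,T)$.
\end{proof}

The next lemma expresses that the orders of successive derivatives add up.

\begin{lemma}[$\aca$]\label{lem:add}
Consider prae-dilators $D,E$, normal prae-dilators $S,T$, and a set $Z$ that codes $D,S$ and~$T$.
\begin{enumerate}[label=(\alph*)]
\item If $Q(D,T)\to\dil(S)$ holds in all $\omega$-models of $\aca$ that contain~$Z$, then $P(D+E,T)$ implies $P(E,S)$.
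\item If $\dil(S)\to Q(D,T)$ holds in all $\omega$-models of $\aca$ that contain~$Z$, then $P(E,S)$ implies $P(D+E,T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:loeb}, we may assume that the claims hold in all $\omega$-models of~$\aca$. Their hypotheses are $\Pi^1_1$, so they persist in any model that contains~$Z$. The predecessors of $D+E$ are those of $D$ and the prae-dilators $D(Y+\cdot)+E_{Y,\sigma}$. By Theorem~\ref{thm:pointwise} it suffices to consider an $\omega$-model $M\vDash\aca$ with $Z,E\in M$, and to prove the corresponding implications between $Q(D+E,T)$ and $Q(E,S)$ in~$M$.

(a) From $Q(D+E,T)$ we get $Q(D,T)$ and hence $\dil(S)$. For a predecessor $E_{Y,\sigma}$ we also get $P(D+E_{Y,\sigma},T)$. Claim (a) in $M$ yields $P(E_{Y,\sigma},S)$.

(b) From $Q(E,S)$ we get $\dil(S)$ and hence $Q(D,T)$. Consider a well-order $Y$ and $\sigma\in E(Y)$. By Lemma~\ref{lem:rules}(a), the hypothesis of (b) holds with $D(Y+\cdot)$ and $Z\oplus Y$ in place of $D$ and~$Z$. So claim (b) in $M$ leads from $P(E_{Y,\sigma},S)$ to $P(D(Y+\cdot)+E_{Y,\sigma},T)$.
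\end{proof}

We now show that a factor $\Omega$ corresponds to one layer of reflection. The second half of the proof uses an ill-founded hierarchy, like the classical construction of models of $\Sigma^1_1$-dependent choice in \cite[Section~VIII.4]{Simpson}.

\begin{theorem}[$\aca$]\label{thm:reduction}
If $E$ is a prae-dilator with $E(\emptyset)\neq\emptyset$, then $\der(\Omega\times E)$ is equivalent to $\rfn(\der(E))$.
\end{theorem}
\begin{proof}
Fix a normal dilator~$T$. For a linear order $\gamma$ we abbreviate $Q(\gamma\times E,T)$ by~$Q_\gamma$.

First assume $\rfn(\der(E))$. Given a well-order~$\gamma$, any set lies in an $\omega$-model $M\ni\gamma$ of $\aca+\dil(T)+\der(E)$. We show $M\vDash Q_\beta$ by induction on $\beta\leq\gamma$. For $\beta=0$ this is $M\vDash\dil(T)$. For a limit~$\beta$, each predecessor of $\beta\times E$ is a predecessor of $\delta\times E$ for some $\delta<\beta$. In the successor step we argue in~$M$, where completeness allows us to express $Q_\beta$ as $\dil(S)$ for a normal~$S$. From $\der(E)$ we get $P(E,S)$. Lemma~\ref{lem:add}(b) yields $P(\beta\times E+E,T)$, which implies $Q_{\beta+1}$.

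Since $Q_\gamma$ is $\Pi^1_2$, it is true for every well-order~$\gamma$. Any predecessor $(\Omega\times E)_{Y,e}$ coincides with the predecessor $(Y\times E)_{Y,e}$ of $Y\times E$. So we have $Q(\Omega\times E,T)$. By $\rfn$ and Theorem~\ref{thm:pointwise} we obtain $P(\Omega\times E,T)$, as required.

Now assume $\der(\Omega\times E)$, and fix a set $Z$ that codes $E$ and~$T$. For each well-order $\gamma$ we have $\gamma\times E\Rightarrow(\Omega\times E)(\gamma+\cdot)$, so that $P(\gamma\times E,T)$ holds. By Theorem~\ref{thm:pointwise}, each well-order $\gamma$ thus has the following $\Sigma^1_1$-property: it is a linear order, and there are $\omega$-models $N_0\in N$ of $\aca$ with
\[
Z,\gamma\in N_0,\qquad N_0\vDash Q_\gamma,\qquad N\vDash\text{``$\gamma$ is well-founded''}.
\]
Provably in~$\aca$, no $\Sigma^1_1$-formula defines the well-orders \cite[Theorem~V.1.9]{Simpson}. So we find such $\gamma,N_0,N$ together with a descending sequence $(d_k)$ in~$\gamma$. Let $I$ consist of the elements below all~$d_k$. Due to~$N$, each $\beta\in I$ has a successor in~$\gamma$, and this successor lies in~$I$. Call an $\omega$-model $K\in N$ \emph{good} if it contains $Z$ and $\gamma$ and satisfies $\aca+Q_{d_k}$ for some~$k$. Note that $N_0$ is good.

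We construct good models $N_0\supseteq N_1\supseteq\dots$ and finite collections $A_0\subseteq A_1\subseteq\dots$ with $A_n\subseteq N_n$, starting with $A_0=\{Z,\gamma,E,T\}$. All of these are given by indices in~$N$, so that the recursion is available in~$\aca$. We axiomatize $\aca$ by finitely many $\Pi^1_2$-sentences. These axioms and the statements $\dil(T)$ and $P(E,S)$ are written in the form $\forall_X\exists_Y\psi$ with arithmetical~$\psi$. Each step treats one of the following tasks. We arrange that every task that arises is treated infinitely often.
\begin{enumerate}[label=(\roman*)]
\item Consider one of the statements $\forall_X\exists_Y\psi$, with set parameters in $A_n$, and a set $X\in A_n$. If $N_n$ contains a witness~$Y$, we add one to~$A_n$. We put $N_{n+1}=N_n$.
\item Consider a normal prae-dilator $S\in A_n$. If there is a good model $K\in N_n$ with $A_n\subseteq K$ and $K\vDash\neg\dil(S)$, we put $N_{n+1}=K$. We then add to $A_n$ an order $L\in K$ that is well-founded in~$K$ and a descending sequence in $S(L)$ from~$K$. If there is no such model, we change nothing.
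\end{enumerate}
Let $M=\bigcup_nA_n$, and note that $M\subseteq N_n$ holds for all~$n$. By~(i), each of our $\Pi^1_2$-statements with parameters in $M$ holds in $M$ if it holds in almost all~$N_n$. In particular $M\vDash\aca+\dil(T)$. It remains to show $M\vDash\der(E)$.

Consider a normal prae-dilator $S$ with $M\vDash\dil(S)$, and a step $n$ at which (ii) is treated for~$S$. No model $K$ was found at this step, since the counterexample would remain one in $M\subseteq K$. So all $d_k$ belong to the set of those $\beta\in\gamma$ for which
\begin{equation}\label{eq:beta}
N_n\vDash\text{``$Q_\beta\to\dil(S)$ holds in all $\omega$-models of $\aca$ that include $A_n$''.}
\end{equation}
This set is arithmetical in $N_n$, so it lies in $N$ and has a least element~$\beta$. We must have $\beta\in I$ and hence $\beta+2\in I$. For $m\geq n$, the $\Pi^1_1$-statement in \eqref{eq:beta} persists in~$N_m$. As $N_m$ is good, it satisfies $Q_{\beta+2}$. The assumption $E(\emptyset)\neq\emptyset$ gives
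\[
\beta\times E+E+1\;\Rightarrow\;(\beta+2)\times E.
\]
So $N_m$ satisfies $P(\beta\times E+E,T)$ by Lemma~\ref{lem:rules}, and then $P(E,S)$ by Lemma~\ref{lem:add}(a). We can conclude $M\vDash P(E,S)$. By \eqref{eq:der} this completes the proof.
\end{proof}

Given a prae-dilator~$D$, let $\Omega^D(X)$ consist of the formal sums
\[
\Omega^{\sigma_1}\cdot x_1+\dots+\Omega^{\sigma_k}\cdot x_k\qquad\text{with $k\geq0$, $\sigma_1>\dots>\sigma_k$ in $D(X)$ and $x_i\in X$,}
\]
ordered lexicographically. This defines a prae-dilator with $\Omega^D(\emptyset)\neq\emptyset$. Statement~(5) from the introduction is expressed by a formula $\mathbf R(D)$ for which $\aca$ proves
\[
\mathbf R(D)\;\leftrightarrow\;\rfn\land\text{``$\rfn(\mathbf R(D'))$ for all predecessors $D'$ of $D$''}.
\]
Such a formula is again provided by the diagonal lemma. In particular, $\mathbf R(0)$ is $\Pi^1_2$-reflection for $\omega$-models, and $\mathbf R(n+1)$ is $\Pi^1_2$-reflection on $\omega$-models of $\mathbf R(n)$. As is customary, we count arithmetical comprehension as part of these principles.

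\begin{theorem}[$\rca$]\label{thm:bachmann}
For each prae-dilator~$D$, the following are equivalent:
\begin{enumerate}[label=(\arabic*),start=4]
\item If $T$ is a normal dilator, then so is $\partial_{\Omega^D}T$.
\item The principle $\mathbf R(D)$ holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Both statements imply arithmetical comprehension, so we work in~$\aca$. Consider a predecessor $D'=D_{Y,\sigma}$ of~$D$. The map $(x,q)\mapsto\Omega^\sigma\cdot x+q$ is a natural embedding
\[
\Omega\times\Omega^{D'}\Rightarrow\Omega^D(Y+\cdot).
\]
Conversely, let $p\in\Omega^D(Y)$ have leading exponent~$\sigma$. Any element of $(\Omega^D)_{Y,p}(X)$ can be written as $\Omega^\sigma\cdot x+q$. Here $x$ lies in $1+Y$, where the new minimum indicates that the summand is absent, and $q$ has exponents in $D'(X)$ and coefficients in $Y+X$. This gives
\[
(\Omega^D)_{Y,p}\Rightarrow(\Omega\times\Omega^{D'})(1+Y+\cdot).
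\]
The only other predecessor of $\Omega^D$ is empty. By Lemma~\ref{lem:rules}(a,c), the principle $\der(\Omega^D)$ is thus equivalent to $\rfn$ together with $\der(\Omega\times\Omega^{D'})$ for all predecessors $D'$ of~$D$. Theorem~\ref{thm:reduction} turns this into
\[
\der(\Omega^D)\;\leftrightarrow\;\rfn\land\text{``$\rfn(\der(\Omega^{D'}))$ for all predecessors $D'$ of $D$''}.
\]
By Lemma~\ref{lem:loeb}, we may assume that $\der(\Omega^{D'})$ and $\mathbf R(D')$ are equivalent in all $\omega$-models of~$\aca$. The right side is then equivalent to $\mathbf R(D)$.
\end{proof}

The predecessors of $\Omega^1=1+\Omega$ are exactly the well-orders, up to isomorphism. So Lemma~\ref{lem:rules}(c) and Corollary~\ref{cor:tdc} show that $\mathbf R(1)$ amounts to transfinite dependent choice, in agreement with R\"uede's theorem. Finally, we identify the limit of our hierarchy.

\begin{corollary}[$\rca$]
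The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item We have $\der(D)$ for every dilator $D$.
\item We have $\mathbf R(D)$ for every dilator $D$.
\item The principle of $\Pi^1_1$-comprehension holds.
\end{enumerate}
\end{corollary}
\begin{proof}
All three statements imply arithmetical comprehension. The latter ensures that $\Omega^D$ is a dilator when $D$ is. We also have $D\Rightarrow\Omega^D(1+\cdot)$. Hence (i) and (ii) are equivalent by Theorem~\ref{thm:bachmann} and Lemma~\ref{lem:rules}(a). If $D$ and $T$ are dilators and $X$ is a well-order, then $(1+D)\times T+X$ is a dilator. Conversely, $\vartheta(D)$ embeds into $\partial_DT(\emptyset)$ for the normal dilator $T=1+\Omega$. So the equivalence between (i) and (iii) follows from Freund's theorem~\cite{F-comp}.
\end{proof}

\end{document}
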